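\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Sums of three quadratic endomorphisms in infinite dimension: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $u$ be an endomorphism of an infinite-dimensional vector space $V$ such that $u-\lambda\id_V$ has rank $\dim V$
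for every scalar $\lambda$. De Seguins Pazzis proved that $u$ is the sum of three endomorphisms annihilated by any three
given split polynomials of degree $2$. We give a short, self-contained proof, in which a single construction serves for all fields,
all infinite dimensions and all such $u$. We also recover his characterization of these sums among the endomorphisms
that are not finite-rank perturbations of a scalar. As a by-product, we show that the first result holds for
arbitrary polynomials of degree at least $2$.
\end{abstract}

\section{Introduction}

We fix a field $\F$ and a vector space $V$ over $\F$ whose dimension $\kappa$ is an infinite cardinal.
Given $p_1,\dots,p_n$ in $\F[t]$, an element of an $\F$-algebra is a \textbf{$(p_1,\dots,p_n)$-sum}
if it can be written in that algebra as $u_1+\cdots+u_n$ with $p_k(u_k)=0$ for all $k$.
This applies in particular to the algebra $\End(V)$ of endomorphisms of $V$, to square matrices and to scalars.
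The classical cases are those of square-zero summands ($p_k=t^2$) and of idempotent summands ($p_k=t^2-t$).

For split polynomials of degree $2$, every element of $\End(V)$ is a $(p_1,p_2,p_3,p_4)$-sum.
This is a theorem of de Seguins Pazzis \cite{Sum4}; see also Shitov \cite{Shitov} and Breaz \cite{Breaz}.
Three summands do not always suffice. In \cite{Sum3}, de Seguins Pazzis determined when they do,
leaving aside the finite-rank perturbations of the scalar multiples of $\id_V$.

The bulk of \cite{Sum3} is the proof of Theorem \ref{main} below. It studies $V$ as an $\F[t]$-module by means of
well-ordered chains of submodules, called stratifications, and it separates three situations:
\begin{itemize}
\item uncountable dimension, where a suitable stratification is built by transfinite induction;
\item torsion modules of countable dimension, where one is built after a further case analysis;
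\item the other modules of countable dimension, where there may be no suitable stratification,
and where a structure lemma and a ``sewing'' construction take over.
\end{itemize}
The multiplicative version in \cite{Prod} follows the same division, and we know of no other proof.
The purpose of this article is to replace all three arguments with one direct construction on a basis of $V$.

\section{Main results, and the method}

\subsection{Main results}

\begin{Def}
An endomorphism $u$ of $V$ has $\lambda \in \F$ as a \textbf{dominant eigenvalue} when $\rk(u-\lambda\id_V)<\kappa$.
\end{Def}

In the next three statements, which are Theorems 2, 3 and 4 of \cite{Sum3}, the polynomials $p_1,p_2,p_3$ are split over $\F$ and have degree $2$.
The first one is the main theorem.

\begin{theo}\label{main}
Every endomorphism of $V$ that has no dominant eigenvalue is a $(p_1,p_2,p_3)$-sum.
\end{theo}

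Write $\tr p_k$ for the sum of the two roots of $p_k$. We call a scalar $\lambda$ \textbf{acceptable}
if it is a $(p_1,p_2,p_3)$-sum in $\F$ or if $2\lambda=\tr p_1+\tr p_2+\tr p_3$.

\begin{theo}\label{necessary}
If a $(p_1,p_2,p_3)$-sum in $\End(V)$ has a dominant eigenvalue, then this eigenvalue is acceptable.
\end{theo}

\begin{theo}\label{sufficient}
If $u \in \End(V)$ has an acceptable dominant eigenvalue $\lambda$ and the rank of $u-\lambda\id_V$ is infinite,
then $u$ is a $(p_1,p_2,p_3)$-sum.
\end{theo}

We prove all three from scratch. In \cite{Sum3}, they are combined with a separate study of finite-rank perturbations of scalars
to treat sums of three square-zero endomorphisms and combinations of three idempotents. We do not revisit that study.

Our method also gives a stronger form of Theorem \ref{main}, in which the similarity classes of the summands are prescribed.

\begin{theo}\label{classes}
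Let $u,u_1,u_2,u_3$ be endomorphisms of $V$, none of which has a dominant eigenvalue.
Then $u=v_1+v_2+v_3$, where $v_k$ is similar to $u_k$ for each $k$.
\end{theo}

\begin{cor}\label{nonsplit}
Let $p_1,\dots,p_4$ be polynomials of degree at least $2$ over $\F$, split or not.
Every endomorphism of $V$ with no dominant eigenvalue is a $(p_1,p_2,p_3)$-sum, and every endomorphism of $V$
is a $(p_1,p_2,p_3,p_4)$-sum.
\end{cor}

The introduction of \cite{Sum2} mentions that two of the quadratic polynomials may be irreducible in the four-summand theorem,
and leaves open whether all four may be. Corollary \ref{nonsplit} answers that question for sums.
For sums of operators from a given similarity class on a Hilbert space, see Davidson and Marcoux \cite{DM}.

\subsection{Notation and a basic remark}

The set $\N$ contains $0$. For $w \in \End(V)$, we write $V^w$ for the $\F[t]$-module obtained by letting $t$ act on $V$ as $w$.
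As in \cite{Sum4}, we call $w$ \textbf{elementary} if this module is free.

\begin{Rem}\label{directsum}
A direct sum of $(p_1,\dots,p_n)$-sums is a $(p_1,\dots,p_n)$-sum, since the decompositions can be assembled block by block.
\end{Rem}

\subsection{Strategy, and plan of the article}

We keep the starting point of \cite{Sum3}. An elementary endomorphism is easily split into two quadratic ones,
so the difficulty of Theorem \ref{main} lies in the following statement (Theorem 11 of \cite{Sum3}).

\begin{prop}\label{key}
Let $u \in \End(V)$ have no dominant eigenvalue, and let $a \in \F$.
Then $u-v$ is elementary for some $v \in \End(V)$ such that $v^2=av$.
\end{prop}

Our proof of it ignores the submodules of $V^u$ altogether. The assumption on $u$ is used only once, to find a basis
that includes a set $X$ of cardinality $\kappa$ together with a disjoint copy $u(X)$.
We let $v$ vanish on $X$, so that $u-v$ moves $X$ to $u(X)$. Any other basis vector $e$ is given its own vector of $X$,
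which is made the leading term of $(u-v)(e)$. There is always room for this, because $u(e)$ involves only finitely many basis vectors.
Up to lower terms, $u-v$ is then a direct sum of shifts, and this forces it to be elementary.

Section \ref{necessarysection} proves Theorem \ref{necessary}, and Section \ref{sufficientsection} reduces Theorem \ref{sufficient} to Theorem \ref{main}.
The whole proof of Theorem \ref{main} is in Sections \ref{elementarysection} and \ref{mainsection}, which can be read first.
Section \ref{classessection}, on which nothing else depends, deals with Theorem \ref{classes} and its corollary.

\section{The necessary condition}\label{necessarysection}

We prove Theorem \ref{necessary}. The commutation argument is the one used for $\lambda\id_V$ in \cite{Sum3}.
By running it in a quotient algebra, we avoid the invariant subspace lemma of that article.

Since $\kappa$ is infinite, the endomorphisms of rank less than $\kappa$ form a proper two-sided ideal $J$ of $\End(V)$.
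We regard $\F$ as a subfield of the non-zero algebra $\End(V)/J$. A $(p_1,p_2,p_3)$-sum with dominant eigenvalue $\lambda$
gives, in this algebra, a relation
$$\lambda=a+b+c \quad \text{with} \quad p_1(a)=p_2(b)=p_3(c)=0.$$
Put $\tau_k:=\tr p_k$. Then $a^2-\tau_1a$, $b^2-\tau_2b$ and $c^2-\tau_3c$ are scalars.
Substituting $c=\lambda-a-b$ in the last one, we get
$$ab+ba+(\tau_1+\tau_3-2\lambda)\,a+(\tau_2+\tau_3-2\lambda)\,b \in \F.$$
Take the commutator with $a$. As $[a,ab+ba]=[a^2,b]=\tau_1[a,b]$, this gives
$$(\tau_1+\tau_2+\tau_3-2\lambda)\,[a,b]=0.$$
If $2\lambda \neq \tau_1+\tau_2+\tau_3$, the unital subalgebra generated by $a$ and $b$ is therefore commutative, and it contains $c$.
Its quotient by a maximal ideal is a field extension of $\F$, in which $a,b,c$ become roots of $p_1,p_2,p_3$ with sum $\lambda$.
These roots lie in $\F$ because the polynomials are split. Hence $\lambda$ is acceptable. \qed

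\section{From Theorem \ref{main} to Theorem \ref{sufficient}}\label{sufficientsection}

This reduction is essentially the one of \cite{Sum3}; we include it for completeness.

\begin{lemma}\label{scalar}
If $\lambda$ is acceptable, then $\lambda\id_U$ is a $(p_1,p_2,p_3)$-sum for every infinite-dimensional vector space $U$.
\end{lemma}

\begin{proof}
This is clear if $\lambda$ is a $(p_1,p_2,p_3)$-sum in $\F$. Otherwise $2\lambda=\tr p_1+\tr p_2+\tr p_3$.
Let $\alpha_k,\beta_k$ be the roots of $p_k$ and, for $s \in \F$, put
$$A_1:=\begin{bmatrix} \alpha_1 & s \\ 0 & \beta_1 \end{bmatrix}, \quad
A_2:=\begin{bmatrix} \alpha_2 & 0 \\ 1 & \beta_2 \end{bmatrix}, \quad A_3:=\lambda I_2-A_1-A_2.$$
The matrix $A_3$ has trace $\alpha_3+\beta_3$ and determinant $(\lambda-\alpha_1-\alpha_2)(\lambda-\beta_1-\beta_2)-s$.
Choose $s$ so that this determinant is $\alpha_3\beta_3$. Then $p_k(A_k)=0$ for all $k$, by the Cayley--Hamilton theorem.
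As $U$ is a direct sum of planes, Remark \ref{directsum} applies.
\end{proof}

Now let $u$ and $\lambda$ be as in Theorem \ref{sufficient}. Put $w:=u-\lambda\id_V$ and $\rho:=\rk w$.
Since $\rho<\kappa$, the kernel of $w$ has dimension $\kappa$. Choose a complement $S$ of $\Ker w$ and a subspace $K \subset \Ker w$ of dimension $\rho$, and put
$$V_1:=S+\im w+K.$$
This subspace is stable under $u$, and its dimension is $\rho$ because $\rho$ is infinite.
It has a complement $V_2$ included in $\Ker w$, and $\dim V_2=\kappa$.

The image of $V_1$ under $u-\mu\id_V$ equals $\im w$ if $\mu=\lambda$, and includes $K$ if $\mu \neq \lambda$.
Thus $u_{|V_1}$ has no dominant eigenvalue, and it is a $(p_1,p_2,p_3)$-sum by Theorem \ref{main} applied to $V_1$.
So is $u_{|V_2}=\lambda\id_{V_2}$ by Lemma \ref{scalar}, and hence so is $u$. \qed

\section{Elementary endomorphisms}\label{elementarysection}

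\subsection{Splitting an elementary endomorphism}

The first lemma, and the idea of its proof, come from \cite[Theorem 1]{Sum4}.

\begin{lemma}\label{two}
Let $w$ be elementary, and let $a,b \in \F$. Then $w=w_1+w_2$ with $w_1^2=aw_1$ and $w_2^2=bw_2$.
\end{lemma}

\begin{proof}
By Remark \ref{directsum}, we may assume that $w$ is the multiplication by $t$ on $\F[t]$.
Put $c_n:=a$ for even $n$ and $c_n:=b$ for odd $n$. The polynomials $e_n:=\prod_{i<n}(t-c_i)$, for $n \in \N$, form a basis, and
$w(e_n)=c_ne_n+e_{n+1}$. Let $w_1$ agree with $w$ on the $e_n$ of even index and vanish on the others.
Then $w_1$ and $w_2:=w-w_1$ satisfy the required identities on each $e_n$.
\end{proof}

\subsection{The leading term lemma}

\begin{Def}
A \textbf{height} on a basis $B$ of $V$ is a map $h : B \to \N$. We extend it to $V$ by letting $h(y)$ be the
greatest height of a basis vector that occurs in the expansion of $y$, with $h(0):=-1$.
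\end{Def}

It is well known that $w$ is elementary if there is a basis $(e_n)_{n \in \N}$ with
$w(e_n)-e_{n+1} \in \Vect(e_0,\dots,e_n)$ for all $n$. The usual triangular argument gives a little more.

\begin{lemma}[Leading term lemma]\label{leading}
Let $w \in \End(V)$, let $h$ be a height on a basis $B$, and let $\sigma : B \to B$ be an injection such that
$$h(e)<h\bigl(\sigma(e)\bigr) \quad \text{and} \quad h\bigl(w(e)-\sigma(e)\bigr)<h\bigl(\sigma(e)\bigr) \quad \text{for all $e \in B$.}$$
Then $V^w$ is free, with basis $G:=B \setminus \sigma(B)$.
\end{lemma}

\begin{proof}
Put $r_e:=w(e)-\sigma(e)$. Each vector of $B \setminus G$ equals $\sigma(e)=t\,e-r_e$ for a unique $e \in B$,
and both $e$ and $r_e$ are combinations of basis vectors of smaller height.
By induction on the height, $G$ generates the module $V^w$.

Let $M$ be a free $\F[t]$-module with basis $(\varepsilon_g)_{g \in G}$. Define an $\F$-linear map $\varphi : V \to M$
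on $B$, again by induction on the height, by
$$\varphi(g):=\varepsilon_g \quad (g \in G), \qquad \varphi\bigl(\sigma(e)\bigr):=t\,\varphi(e)-\varphi(r_e) \quad (e \in B).$$
The second formula says that $\varphi(w(e))=t\,\varphi(e)$ for all $e \in B$. So $\varphi$ is $\F[t]$-linear,
and the first formula shows that $G$ is independent over $\F[t]$.
\end{proof}

\section{Endomorphisms without a dominant eigenvalue}\label{mainsection}

\subsection{The pairing lemma}

The next lemma is an algebraic counterpart of the normal form of Brown and Pearcy \cite{BP}
for the Hilbert space operators that are not compact perturbations of a scalar.

\begin{lemma}[Pairing lemma]\label{pairing}
If $u \in \End(V)$ has no dominant eigenvalue, there is a set $X \subset V$ of cardinality $\kappa$
such that the family $\bigl(u^i(x)\bigr)_{x \in X,\; i \in \{0,1\}}$ is linearly independent.
\end{lemma}

\begin{proof}
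By Zorn's lemma, some set $X$ is maximal for this independence property. Suppose that $|X|<\kappa$.
Then $W:=\Vect\bigl(X \cup u(X)\bigr)$ has dimension less than $\kappa$. Write $V=W \oplus C$, and let $\pi$ be the projection onto $C$ along $W$.
For every non-zero $z \in C$, maximality gives $u(z) \in W+\F z$, so $z$ is an eigenvector of $\pi u$.
Hence $\pi u$ acts on $C$ as a scalar $\lambda$, that is, $u-\lambda\id_V$ maps $C$ into $W$.
It follows that $\im(u-\lambda\id_V) \subset W+u(W)$, and $\lambda$ is a dominant eigenvalue of $u$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Take $X$ as in the pairing lemma, and extend $X \cup u(X)$ to a basis $B$ of $V$.
Since $B \times \N$ has cardinality $\kappa$, we can label the vectors of $X$ bijectively as $x_{e,n}$, with $(e,n) \in B \times \N$.
Define a height on $B$ by
\begin{equation}\label{height}
h(x_{e,n}):=n, \qquad h\bigl(u(x_{e,n})\bigr):=n+1, \qquad h:=0 \ \text{on the rest of $B$.}
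\end{equation}
For $e \in B$, put $n(e):=1+\max\bigl(h(e),h(u(e))\bigr)$. Define $\sigma : B \to B$ and $v \in \End(V)$ by
$$\begin{array}{lll}
\sigma(e):=u(e), & v(e):=0 & \text{if $e \in X$,} \\[1mm]
\sigma(e):=x_{e,n(e)}, \quad & v(e):=a\,e-\sigma(e) \quad & \text{if $e \in B \setminus X$.}
\end{array}$$
(The shape of the formula for $v$ is borrowed from the connectors of \cite{Sum4,Sum3}.)

The endomorphism $v-a\id_V$ maps $B$ into $\Vect(X)$, on which $v$ vanishes. Hence $v^2=av$.

The map $\sigma$ is injective, since it sends $X$ injectively into $u(X)$ and $B \setminus X$ injectively into $X$.
Put $w:=u-v$, and let $e \in B$.
\begin{itemize}
\item If $e \in X$, then $w(e)-\sigma(e)=0$ and $h(\sigma(e))=h(e)+1$.
\item If $e \notin X$, then $w(e)-\sigma(e)=u(e)-a\,e$. This vector and $e$ both have height less than $n(e)=h(\sigma(e))$.
\end{itemize}
By the leading term lemma, $w$ is elementary. \qed

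\subsection{Proof of Theorem \ref{main}}

Let $\alpha_k,\beta_k$ be the roots of $p_k$. If $u$ has no dominant eigenvalue, then neither has $u-(\alpha_1+\alpha_2+\alpha_3)\id_V$.
By Proposition \ref{key} and Lemma \ref{two}, the latter equals $v_1+v_2+v_3$ with $v_k^2=(\beta_k-\alpha_k)\,v_k$ for all $k$.
Then $p_k$ annihilates $v_k+\alpha_k\id_V$, and these three endomorphisms add up to $u$. \qed

\section{Decompositions with prescribed similarity classes}\label{classessection}

\subsection{A symmetric form of the construction}

\begin{prop}\label{symmetric}
Let $u$ and $u'$ be endomorphisms of $V$ with no dominant eigenvalue.
Then $V^{u+v}$ is free of rank $\kappa$ for some $v$ similar to $u'$.
\end{prop}

\begin{proof}
The pairing lemma gives sets $X$ for $u$ and $X'$ for $u'$. Choose bases $B \supset X \cup u(X)$ and $B' \supset X' \cup u'(X')$ of $V$.
By cutting $X$ into two parts of cardinality $\kappa$ and keeping only one, we can assume that
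$Z:=B \setminus \bigl(X \cup u(X)\bigr)$ has cardinality $\kappa$.

Label $X$ by $B' \times \N$ and $X'$ by $B \times \N$, and define heights $h$ on $B$ and $h'$ on $B'$ as in \eqref{height}.
Sending each vector $e$ to the one labelled $(e,n)$ for a large enough $n$, we get injections $f : B \to X'$ and $f' : B' \to X$ such that
$$h'\bigl(f(e)\bigr)>\max\bigl(h(e),h(u(e))\bigr) \quad \text{and} \quad h\bigl(f'(e')\bigr)>\max\bigl(h'(e'),h'(u'(e'))\bigr)$$
for all $e \in B$ and $e' \in B'$. The Cantor--Bernstein construction gives a bijection $g : B \to B'$ such that,
for each $e \in B$, either $g(e)=f(e)$ or $e=f'(g(e))$. Explicitly, $g$ equals $f$ on $\bigcup_{n \in \N}(f'f)^n\bigl(B \setminus f'(B')\bigr)$,
and $(f')^{-1}$ elsewhere.

Extend $g$ to an automorphism of $V$, and replace $u'$, $X'$ and $h'$ with $g^{-1}u'g$, $g^{-1}(X')$ and $h' \circ g$.
Now $h$ and $h'$ are heights on the same basis $B$, and each $e \in B$ is of exactly one of the following types:
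\begin{enumerate}[(I)]
\item $e \in X$ and $h(e)>\max\bigl(h'(e),h'(u'(e))\bigr)$;
\item $e \in X'$ and $h'(e)>\max\bigl(h(e),h(u(e))\bigr)$.
\end{enumerate}
Put $\sigma(e):=u(e)$ for type (I), and $\sigma(e):=u'(e)$ for type (II).
As $u(X) \cap X=u'(X') \cap X'=\varnothing$, the map $\sigma$ sends each type into the other.
It is injective on each type, and hence on $B$.

Consider the height $H:=\min(h,h')$ on $B$. Its extension satisfies $H \leq h$ and $H \leq h'$ on all of $V$.
If $e$ has type (I), then $\sigma(e)$ has type (II), so $H(\sigma(e))=h(\sigma(e))=h(e)+1$. On the other hand, $H(e) \leq h(e)$ and
$$H\bigl((u+u')(e)-\sigma(e)\bigr)=H\bigl(u'(e)\bigr) \leq h'\bigl(u'(e)\bigr)<h(e).$$
Type (II) is symmetric. By the leading term lemma, $V^{u+u'}$ is free with basis $B \setminus \sigma(B)$.
The vectors of $Z$ have type (II) and lie outside $u(X)$, so they belong to this basis, whose cardinality is therefore $\kappa$.
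\end{proof}

\subsection{Proofs of Theorem \ref{classes} and Corollary \ref{nonsplit}}

Apply Proposition \ref{symmetric} to the pairs $(u,-u_3)$ and $(u_1,u_2)$. We obtain $v_3$ similar to $u_3$ and $v$ similar to $u_2$
such that $V^{u-v_3}$ and $V^{u_1+v}$ are both free of rank $\kappa$. These modules are isomorphic, so
$u-v_3=g\,u_1\,g^{-1}+g\,v\,g^{-1}$ for some automorphism $g$ of $V$. This proves Theorem \ref{classes}.

For the corollary, we may assume that the $p_k$ are monic. Let $u_k \in \End(V)$ be a direct sum of $\kappa$ copies of the companion matrix of $p_k$.
Then $p_k(u_k)=0$, and $u_k$ has no dominant eigenvalue since this matrix is not scalar. The first assertion now follows from Theorem \ref{classes}.

For the second one, it is enough to find, given $u \in \End(V)$, an endomorphism $v$ similar to $u_4$ such that $u-v$ has no dominant eigenvalue.
If $u$ has a dominant eigenvalue, take $v=u_4$: if $u-u_4$ had one too, then so would their difference $u_4$.
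Otherwise, Proposition \ref{symmetric} provides $v$ similar to $u_4$ such that $u-v$ is elementary, and then $u-v$ has no eigenvalue at all. \qed

\end{document}
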